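\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{A short proof of the non-monotonicity of closed convexity\\ in neural codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neural code records which groups of neurons are active together, and it is closed convex if it is the pattern cut out by a family of closed convex sets. Gambacini, Jeffs, Macdonald, and Shiu discovered that closed convexity, unlike open convexity, can be destroyed by adding one non-maximal codeword. Their proof, and a recent proof by Liu for a smaller code, proceed by reduction to a theorem on open convex sets. Here we give a direct proof, which comes down to choosing one nearest point and crossing two line segments. It applies to both codes. We also give a short, self-contained proof of the companion theorem that one added codeword can raise the closed embedding dimension from $2$ to any prescribed larger value.
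\end{abstract}

\section{Introduction}

An animal's position is tracked in its brain by place cells~\cite{okeefe}. Each of these neurons responds to a roughly convex region of the environment, so the joint activity of the cells, known as a neural code, reflects how several convex sets overlap. One would like to know which codes can be produced in this way~\cite{ring}, and the answer depends on whether the sets are taken to be open or closed~\cite{cruz}.

Cruz \emph{et al.}\ showed that open convexity is \emph{monotone}: it survives the addition of non-maximal codewords, at the cost of at most one extra dimension~\cite[Theorem~1.3]{cruz}. The main theorem of Gambacini, Jeffs, Macdonald, and Shiu is that closed convexity is not monotone, as witnessed by a code on $8$ neurons~\cite[Theorem~3.2]{gjms}. They also showed that, when closed convexity does survive, the cost in dimension is unbounded~\cite[Theorem~3.7]{gjms}. Recently, Liu found an instance of non-monotonicity on $5$ neurons, which is the fewest possible~\cite{liu}.

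The two proofs of non-monotonicity that we know, those in~\cite{gjms} and~\cite{liu}, follow the same plan. Both begin by locating a triangle in a hypothetical realization. They then show that a certain intersection has nonempty interior in the plane of the triangle, replace the closed sets by their interiors, and find a line that meets three of these interiors but misses their common part. The contradiction comes from a separate result on open sets. In~\cite{gjms} this is Jeffs' Sunflower Theorem~\cite{sunflowers}. In~\cite{liu} it is a form of a lemma of Lienkaemper, Shiu, and Woodstock~\cite[Lemma~3.2]{lsw}, which Liu reproves.

In this work, we keep the triangle of~\cite{gjms} and replace all of the later steps, including the result on open sets, by one paragraph of plane geometry (Lemma~\ref{lem:chords}). This proves the theorem of Gambacini \emph{et al.}\ in its original form (Theorem~\ref{thm:main}), and it handles Liu's code as well (Example~\ref{ex:liu}). We then prove their theorem on embedding dimension, again with no use of open sets (Theorem~\ref{thm:dimension}). The theorems and codes belong to the authors just cited, and our contribution lies in the proofs.

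Section~\ref{sec:background} fixes notation, Section~\ref{sec:results} contains the proofs, and Section~\ref{sec:discussion} comments on their scope.

\section{Background}\label{sec:background}

Here we collect the terminology for codes (Section~\ref{sec:codes}) and for segments and sunflowers (Section~\ref{sec:segments}).

\subsection{Codes and their realizations}\label{sec:codes}

A \emph{neural code} is a collection of subsets, called \emph{codewords}, of a finite set of \emph{neurons}, usually $[n]:=\{1,\dots,n\}$. We abbreviate $\{2,7,8\}$ to $278$, and we print inclusion-maximal codewords in bold.

\begin{defn}
Let $V_1,\dots,V_n\subset\R^d$. The \emph{codeword of a point} $x\in\R^d$ is $\{i \mid x\in V_i\}$, and the sets $V_i$ \emph{realize} the code formed by the codewords of all points. A code is \emph{closed convex} if it is realized by closed convex sets in some $\R^d$. The least such $d$ is its \emph{closed embedding dimension}.
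\end{defn}

All codes below contain $\emptyset$, so nothing would change if we allowed a smaller ambient set containing the $V_i$. For a nonempty set $\sigma$ of neurons, we write $V_\sigma:=\bigcap_{i\in\sigma}V_i$. Containments among these sets can be read from the code. For instance, $V_7\subset V_1\cup V_2$ exactly when each codeword containing $7$ also contains $1$ or $2$.

\subsection{Segments and sunflowers}\label{sec:segments}

We write $[x,y]$ for the segment joining $x$ and $y$, and set $(x,y):=\{(1-t)x+ty\mid 0<t<1\}$. Since segments are connected, the following holds:
\begin{equation}\label{eq:connected}
\text{if $E,F$ are closed, $x\in E$, $y\in F$, and $[x,y]\subset E\cup F$, then $[x,y]$ meets $E\cap F$.}
\end{equation}

The next notion is needed only in Section~\ref{sec:dimension}.

\begin{defn}
Convex sets $V_1,\dots,V_n$, with $n\ge 2$, form a \emph{sunflower} with \emph{center} $K\neq\emptyset$ if $V_i\cap V_j=K$ whenever $i\ne j$.
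\end{defn}

\section{Results}\label{sec:results}

We treat non-monotonicity first (Theorem~\ref{thm:main}) and embedding dimension second (Theorem~\ref{thm:dimension}). Neither proof depends on the other.

\subsection{Closed convexity is not monotone}\label{sec:main}

\begin{thm}[Gambacini \emph{et al.}~{\cite[Theorem~3.2]{gjms}}]\label{thm:main}
The code
\[
\mathcal C=\{\mathbf{12378},\ \mathbf{1457},\ \mathbf{2456},\ \mathbf{3468},\ 17,\ 38,\ 45,\ 46,\ 2,\ \emptyset\}
\]
is realized by closed convex sets in $\R^2$, whereas $\mathcal C\cup\{278\}$ is not realized by closed convex sets in any $\R^d$.
\end{thm}

The geometry that we need is contained in the following lemma, which is illustrated in Figure~\ref{fig:main}.

\begin{lem}[Two chords]\label{lem:chords}
Let $p,a,b\in\R^d$ be non-collinear, and let $q\in(p,a)$, $r\in(p,b)$, and $m\in(a,b)$. Let $A,M,B$ be closed convex sets containing $a,m,b$, respectively. If $A\cap M$ and $M\cap B$ are the same set $K$, and $q,r\in K$, then $m\in K$.
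\end{lem}

\begin{proof}
We work in the plane of the triangle $pab$. The chords $[m,q]$ and $[m,r]$ lie in $M$. The points of $K$ on these chords form a nonempty compact set, so one of them, $z$, is nearest to the line $ab$. By symmetry, assume $z\in[m,q]$. Suppose that $z\ne m$. The line $mr$ strictly separates $b$ from $a$ and $p$, hence from $q$, and hence from $z$. So $(z,b)$ crosses this line at a point $w$, which lies in the triangle and therefore on the chord $[m,r]\subset M$. Since $z,b\in B$, we get $w\in M\cap B=K$. But $b$ is on the line $ab$ and $z$ is not, so $w$ is nearer to that line than $z$ is. This contradiction shows that $m=z\in K$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.58]
\begin{scope}
\draw[very thick] (0,6)--(-4,0)--(4,0)--cycle;
\draw[very thick] (0,6)--(0,0);
\fill (0,6) circle (0.12) node[above] {$12378$};
\fill (-4,0) circle (0.12) node[below] {$1457$};
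\fill (0,0) circle (0.12) node[below] {$2456$};
\fill (4,0) circle (0.12) node[below] {$3468$};
\node at (-2.7,3) {$17$};
\node at (2.7,3) {$38$};
\node at (0.4,2.6) {$2$};
\node at (-1.8,0.45) {$45$};
\node at (1.8,0.45) {$46$};
\end{scope}
\begin{scope}[xshift=12cm]
\draw (0,6)--(-4,0)--(4,0)--cycle;
\draw[very thick,blue] (-1.6,3.6)--(0,0)--(1.6,3.6);
\draw[very thick,red,dashed] (-1,2.25)--(4,0);
\fill (0,6) circle (0.12) node[above] {$p$};
\fill (-4,0) circle (0.12) node[below] {$a$};
\fill (4,0) circle (0.12) node[below] {$b$};
\fill (0,0) circle (0.12) node[below] {$m$};
\fill (-1.6,3.6) circle (0.12) node[left] {$q$};
\fill (1.6,3.6) circle (0.12) node[right] {$r$};
\fill (-1,2.25) circle (0.12) node[left] {$z$};
\fill (0.667,1.5) circle (0.12);
\node at (1.3,1.75) {$w$};
\end{scope}
\end{tikzpicture}
\caption{Left: a realization of $\mathcal C$ by segments. Right: the proof of Lemma~\ref{lem:chords}. The two chords lie in $M$, and the dashed segment lies in $B$.}
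\label{fig:main}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To realize $\mathcal C$, take a triangle with vertices $o,x_1,x_3$, let $x_2$ be the midpoint of $[x_1,x_3]$, and put
\begin{gather*}
V_1=V_7=[o,x_1],\qquad V_2=[o,x_2],\qquad V_3=V_8=[o,x_3],\\
V_4=[x_1,x_3],\qquad V_5=[x_1,x_2],\qquad V_6=[x_2,x_3].
\end{gather*}
The four marked points and five edges in Figure~\ref{fig:main} (left) carry the nine nonempty codewords of $\mathcal C$, and every other point has codeword $\emptyset$.

Suppose now that closed convex sets $V_1,\dots,V_8\subset\R^d$ realize $\mathcal C\cup\{278\}$. The only codeword containing $12$ or $23$ is $12378$, so $V_{12}$ and $V_{23}$ are the same set $K$, and $K\cap V_4=\emptyset$. Pick points $p,a,b$ with codewords $278$, $1457$, $3468$, respectively. From convexity and the list of codewords,
\[
[p,a]\subset V_7\subset V_2\cup V_1,\qquad
[p,b]\subset V_8\subset V_2\cup V_3,\qquad
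[a,b]\subset V_4\subset V_5\cup V_6.
\]
As $b\notin V_7$, $a\notin V_8$, and $p\notin V_4$, none of the three points lies between the other two, so they are non-collinear. By~\eqref{eq:connected}, the three segments contain points $q\in V_{12}$, $r\in V_{23}$, and $m\in V_{56}$, respectively. These are not endpoints, because none of $278$, $1457$, $3468$ contains $12$, $23$, or $56$. Moreover $m\in V_2$, because only $2456$ contains $56$. Lemma~\ref{lem:chords}, with $A=V_1$, $M=V_2$, and $B=V_3$, now gives $m\in K$. This is impossible, as $m\in V_4$.
\end{proof}

The same argument applies to the example on $5$ neurons.

\begin{example}[Liu's code~{\cite[Theorem~1.2]{liu}}]\label{ex:liu}
Consider the following code from~\cite{lsw}:
\[
\mathcal D=\{\mathbf{2345},\ \mathbf{123},\ \mathbf{134},\ \mathbf{145},\ 13,\ 14,\ 23,\ 34,\ 45,\ 3,\ 4,\ \emptyset\}.
\]
It is closed convex~\cite{cruz}: with $o,x_1,x_2,x_3$ as above, take $V_1=[x_1,x_3]$, $V_2=[o,x_1]$, $V_3=\conv\{o,x_1,x_2\}$, $V_4=\conv\{o,x_2,x_3\}$, and $V_5=[o,x_3]$.

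In a closed convex realization of $\mathcal D\cup\{25\}$, we would have $V_{24}=V_{35}=V_{2345}=:K$. Points $p,a,b$ with codewords $25$, $123$, $145$ would satisfy
\[
[p,a]\subset V_2\subset V_5\cup V_3,\qquad
[p,b]\subset V_5\subset V_2\cup V_4,\qquad
[a,b]\subset V_1\subset V_3\cup V_4.
\]
As before, these segments form a triangle, and they contain points $q\in K$, $r\in K$, and $m\in V_{134}$ other than its vertices. Lemma~\ref{lem:chords}, with $A=V_{23}$, $M=V_{34}$, and $B=V_{45}$, gives $m\in K\cap V_1=\emptyset$. Hence $\mathcal D\cup\{25\}$ is not closed convex.
\end{example}

\begin{remark}\label{rmk:credit}
The triangle $pab$ and the points forced onto its sides come from~\cite{gjms}, and the planar realization of $\mathcal C$ is a thinned version of the one given there. Forcing of this kind is studied systematically in~\cite{order}. The device of taking a nearest point and then producing a nearer one was used for other codes by Cruz \emph{et al.}~\cite[Lemma~2.9]{cruz} and by Goldrup and Phillipson~\cite[Theorem~4.1]{gp}, and Chan \emph{et al.}\ gave general criteria covering those codes~\cite{chan}. Gambacini \emph{et al.}\ contrast this device with their reduction to open sets~\cite[Remark~3.5]{gjms}. Lemma~\ref{lem:chords} shows that it suffices for their code too, once the minimum is taken over the two chords. The lemma may be viewed as a closed counterpart of~\cite[Lemma~3.2]{lsw}.
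\end{remark}

\subsection{Unbounded growth of the closed embedding dimension}\label{sec:dimension}

We turn to codes that remain closed convex when a codeword is added, but only in high dimension.

\begin{defn}[{\cite[Definition~3.6]{gjms}}]
Let $n\ge2$, and write $\overline{[n]}:=\{\overline1,\dots,\overline n\}$. The code $\mathcal A_n$, on the neurons $[n+1]\cup\overline{[n]}$, has the codewords
\[
[n]\cup\overline{[n]},\qquad \{n+1\},\qquad \emptyset,\qquad\text{and}\qquad \{i,\overline i\},\ \ \{i,\overline i,n+1\}\quad\text{for } i\in[n].
\]
\end{defn}

\begin{thm}[Gambacini \emph{et al.}~{\cite[Theorem~3.7]{gjms}}]\label{thm:dimension}
Let $n\ge 2$. Then $\mathcal A_n$ is realized by closed convex sets in $\R^2$, whereas the closed embedding dimension of $\mathcal A_n\cup\{\overline{[n]}\}$ is exactly $n$.
\end{thm}

The role of Lemma~\ref{lem:chords} is now played by a statement about $n$ sets.

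\begin{lem}\label{lem:cone}
Let $V_1,\dots,V_n\subset\R^d$ be a sunflower with closed center $K$, and let $p_i\in V_i$ for $i\in[n]$. Assume that there is a point $p$ such that every $(p,p_i)$ meets $K$. If $p_1,\dots,p_n$ are affinely dependent, then their convex hull meets $K$.
\end{lem}

\begin{proof}
For $x\in\R^d$, let $\hat x\in\R^{d+1}$ be obtained by appending the coordinate $1$. For convex $S\subset\R^d$, the cone $\widehat S:=\{\lambda\hat x\mid x\in S,\ \lambda>0\}$ is convex and is preserved by addition. By hypothesis, there are positive multiples $u_i$ of $\hat p_i$ such that $\hat p$ belongs to
\[
G:=\{y\in\R^{d+1}\mid y+u_i\in\widehat K\text{ for all } i\in[n]\}.
\]
For $y\in G$ and $i\neq j$, we have $(y+u_j)+u_i\in\widehat V_i$ and $(y+u_i)+u_j\in\widehat V_j$, so
\begin{equation}\label{eq:sum}
y+u_i+u_j\in\widehat V_i\cap\widehat V_j=\widehat K.
\end{equation}

The $u_i$ are linearly dependent and have positive last coordinates. Splitting a dependence by sign and rescaling, we obtain a vector
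\[
v=\sum_{j\in I}c_ju_j=\sum_{j\in J}c_ju_j,
\]
where $I$ and $J$ are disjoint and nonempty, and the $c_j$ are positive with total sum at most $1$. Let $y\in G$. Each index $i$ is absent from $I$ or from $J$, so $y+v+u_i$ is a convex combination of $y+u_i$ and the vectors~\eqref{eq:sum} with $j\ne i$. Hence $y+v\in G$.

It follows that $\hat p+kv\in G$, and so $v+(\hat p+u_1)/k\in\widehat K$, for every integer $k\ge1$. Now $v$ is a positive multiple of $\hat m$ for some $m\in\conv\{p_1,\dots,p_n\}$. Dividing by last coordinates and letting $k\to\infty$, we find points of $K$ converging to $m$. Thus $m\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
The two realizations are essentially those of~\cite{gjms}. For $\mathcal A_n$, let $V_{n+1}$ be a line in $\R^2$, choose distinct points $x_1,\dots,x_n$ on it and a point $o$ off it, and put $V_i=V_{\overline i}=[o,x_i]$.

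For $\mathcal A_n\cup\{\overline{[n]}\}$, let $s(x)$ be the sum of the coordinates of $x\in\R^n$, and put
\[
V_{\overline i}=\{x\in\R^n_{\ge0}\mid x_j\le1\text{ for } j\ne i\},\qquad
V_i=V_{\overline i}\cap\{s\ge1\},\qquad
V_{n+1}=\{s=n+1\}.
\]
Any two of the $V_{\overline i}$ meet exactly in the cube $[0,1]^n$, which carries the codewords $\overline{[n]}$ and $[n]\cup\overline{[n]}$. A point of $V_{\overline i}$ outside the cube has $x_i>1$, so its codeword is $\{i,\overline i\}$ or $\{i,\overline i,n+1\}$, and both occur on the $i$-th axis. Every remaining point has codeword $\{n+1\}$ or $\emptyset$, and both occur at points with a negative coordinate.

For the lower bound, take any closed convex realization of $\mathcal A_n\cup\{\overline{[n]}\}$ in $\R^d$. The sets $V_1,\dots,V_n$ form a sunflower whose center $K$ misses $V_{n+1}$. Pick a point $p$ with codeword $\overline{[n]}$, and points $a_i$ with codewords $\{i,\overline i,n+1\}$. For distinct $i,j\in[n]$ we have $[p,a_i]\subset V_{\overline i}\subset V_{\overline j}\cup V_i$. So, by~\eqref{eq:connected}, $[p,a_i]$ contains a point $q_i\in V_{\overline j}\cap V_i=K$, and $q_i\neq p$ because $p\notin K$.

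The compact set $\conv\{a_1,\dots,a_n\}\subset V_{n+1}$ is disjoint from the closed convex set $K$, so a hyperplane $H$ separates them strictly. Let $p_i\in V_i$ be the point where $H$ crosses $(q_i,a_i)$. Then $q_i\in(p,p_i)$, and the convex hull of the $p_i$ lies in $H$ and so misses $K$. By Lemma~\ref{lem:cone}, the points $p_1,\dots,p_n\in H$ are affinely independent. Therefore $n\le\dim H+1=d$.
\end{proof}

\begin{remark}\label{rmk:sunflower}
The proof in~\cite{gjms} relies on the Sunflower Theorem~\cite[Theorem~1.1]{sunflowers}: if open convex sets $U_1,\dots,U_n\subset\R^d$ form a sunflower with center $U$, and $n>d$, then a hyperplane $H$ that meets every $U_i$ also meets $U$. This theorem is in turn a consequence of Lemma~\ref{lem:cone}. Indeed, if $H$ misses $U$, shift it slightly away from $U$, so that it misses the closure of $U$ but still contains a point $p_i$ of each $U_i$. These points are affinely dependent. The $U_i$ share an interior point, so their closures form a sunflower whose center is the closure of $U$. Any $p\in U$ now contradicts the lemma.

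Splitting a dependence by sign is the usual proof of Radon's theorem, and the relevance of that theorem to sunflowers is known. Jeffs credits Zvi Rosen with a proof of the Sunflower Theorem based on it~\cite[\S2]{sunflowers}, which we have not seen, and obtains a generalization from Tverberg's theorem in~\cite{phenomena}.
\end{remark}

\section{Discussion}\label{sec:discussion}

In each of the three examples above, the added codeword has a single effect. It supplies a point $p$ outside $K$ such that the segments from $p$ to certain other points must pass through $K$. In the planar realizations, where $K$ is one point, there is no room for such a $p$. Once $p$ exists, convexity produces points of $K$ that approach a set which $K$ has to avoid, unless the dimension is large enough to prevent this (Lemmas~\ref{lem:chords} and~\ref{lem:cone}).

The proof that $\mathcal C\cup\{278\}$ is not closed convex uses the presence of only three codewords, together with a few relations among the sets $V_\sigma$. It therefore applies to every code having those codewords and relations. Liu asks which codes with the same maximal codewords as $\mathcal D$ are closed convex, and whether monotonicity can fail when all codewords have size at most~$3$~\cite[\S6]{liu}. We do not settle these questions, but the two lemmas give obstructions that are easy to test on candidate codes.

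\end{document}
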